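\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Seiberg-Witten equations in Liouville theory,\\ to all orders and at finite central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekhov, Eynard and Ribault conjectured that the Liouville three-point function is computed by periods of a multivalued spin one field, and checked this for the first two terms of the heavy asymptotic expansion. We prove their conjecture to all orders. We also prove it exactly, for any central charge $c>25$ and an explicit open set of real momenta. We then derive Seiberg-Witten equations for $n$-point conformal blocks on the sphere in the comb channel, including equations for the internal momenta. These hold as identities of power series in the moduli. For four-point blocks with $c>25$, under Seiberg-type bounds on the momenta, they hold as identities of convergent series. No screening number is required to be an integer.
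\end{abstract}

\section{Introduction}

The correlation functions of Liouville theory are assembled from two ingredients: the three-point function of Dorn, Otto, Zamolodchikov and Zamolodchikov (DOZZ) \cite{do,zz}, and the Virasoro conformal blocks \cite{bpz}. For central charges $c>25$, both ingredients and their assembly are now established mathematically \cite{krv,gkrv,bgkrx}. The relation with gauge theory \cite{agt} suggests a further structure: the derivatives of their logarithms with respect to the momenta should be periods of a one-form.

Chekhov, Eynard and Ribault made a precise proposal of this kind \cite{cer}. They write the energy-momentum tensor as
\begin{equation}
T=-J^2+Q\p J\ ,\qquad c=1+6Q^2\ ,\qquad Q=b+b^{-1}\ ,
\label{tj}
\end{equation}
and determine the expectation value $W_1(x)$ of the multivalued field $J$ from Ward identities. For three primary fields with momenta $\al_i$ and positions $z_i$, let $W_1^{[i]}$ be the solution that is meromorphic near $z_i$ with residue $-\al_i$. They postulate the Seiberg-Witten equation
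\begin{equation}
(\p_{\al_j}-\p_{\al_i})F=\int_{z_i}^{z_j}\big(W_1^{[i]}+W_1^{[j]}\big)\,dx\ ,
\label{sw}
\end{equation}
and conjecture that $F+\bar F$ is the logarithm of the DOZZ three-point function, where the bar means $z_i\to\bar z_i$. They verify this for the terms $g=0,1$ of the expansion $F=\sum_g Q^{2-2g}F^{(g)}$ at fixed $\eta_i=\al_i/Q$. The question is therefore: \emph{do the periods of $J$ compute Liouville theory beyond these two terms, beyond perturbation theory, and beyond three points?}

Related work points to a positive answer. Eynard and Ribault treated $c=1$ with a Lax matrix, and gave a formal argument for the Seiberg-Witten equation \cite{er}. Belliard and Eynard extended the perturbative solution of the Ward identities to Toda theories, where the reconstruction of correlation functions is again conjectural \cite{be}. For conformal blocks, period relations are well known in the classical limit \cite{nrs}. Their exactness was proposed on the basis of matrix models, see \cite{mmps} and references therein, and there are perturbative results for $\beta$-ensembles \cite{mmps,che,bou}. Hollands and Murugesan recently gave a quantum version of the relation of \cite{nrs} for three and four points, in the form of exact difference equations \cite{hm}. In a different expansion, based on a commutative curve, the hypergeometric free energy is known to all orders for $Q=0$ \cite{ikt}, and a formula for $Q\neq0$ was conjectured in \cite{ko}. To our knowledge, the periods in eq.~\eqref{sw} had not been computed beyond $g=1$.

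Our results are the following.
\begin{enumerate}
\item \emph{All orders.} For generic $\eta_i$ with $\Re\eta_i<\frac12$, which is the setting of \cite{cer}, eq.~\eqref{sw} holds at every order $g$ with
\begin{equation}
F=\tfrac12\log C_{\rm DOZZ}+\sum_{i<j}(\Delta_k-\Delta_i-\Delta_j)\log z_{ij}\ ,\qquad \{i,j,k\}=\{1,2,3\}\ .
\label{fdozz}
\end{equation}
Here $\Delta_i=\Delta_{\al_i}=\al_i(Q-\al_i)$, and the structure constant $C_{\rm DOZZ}$ is recalled in eq.~\eqref{dozz}. This proves the conjecture (Section \ref{secpert}).

\item \emph{Finite central charge.} Let $0<b<1$, so that $c$ is any number above $25$. Let the $\al_i<\frac Q2$ be real, obey the strict triangle inequalities, and have a sum larger than $b$. Then the unexpanded Ward identities define $W_1^{[i]}$ uniquely, as an analytic function, and eqs.~\eqref{sw} and \eqref{fdozz} hold exactly (Section \ref{secexact}).

\item \emph{Any number of points.} In an $n$-point block $\cB$ in the comb channel, the internal momentum $a_k$ that separates $z_k$ from $z_{k+1}$ comes with two solutions $W_1^\pm$ of the Ward identities. With $F=\log(\cN\cB)$ and the explicit normalization $\cN$ of eq.~\eqref{norm}, we have
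\begin{equation}
\p_{a_k}F=\int_{z_k}^{z_{k+1}}(W_1^--W_1^+)\,dx\ ,\qquad
(\p_{\al_{k+1}}-\p_{\al_k})F=\int_{z_k}^{z_{k+1}}(W_1^++W_1^-)\,dx\ .
\label{swn}
\end{equation}
These are identities of power series in the moduli. They hold both to all orders in $Q^{-1}$ and at finite $c>25$, under the assumptions of Section \ref{secblocks}. For $n=4$ and finite $c$ we also prove convergence, in the domain \eqref{four}.
\end{enumerate}
The integrals are regularized by removing their logarithmic divergences,
\begin{equation}
\int_{z_i}^{z_j}W_1\,dx=\lim_{x\to z_i,\ x'\to z_j}\Big[\int_x^{x'}W_1-\al_i\log(x-z_i)+\al_j\log(z_j-x')\Big]\ .
\label{reg}
\end{equation}

Several ideas in the proofs are borrowed. Shift equations from a degenerate field are due to Teschner \cite{tes95}. Iwaki, Koike and Takei resum iterated periods into a difference equation for a free energy \cite{ikt}. Non-integer powers of a screening charge appear in \cite{tes03}, and their probabilistic version in \cite{fl,rz,grss}. At finite $c$ we use a moment formula of Remy and Zhu \cite{rz}. The perturbative proof uses neither that formula nor the DOZZ formula.

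\section{The spin one chiral field and its Ward identities}

\subsection{Fock modules and vertex operators}

We write $J(x)=\sum_r J_rx^{-r-1}$ with $[J_r,J_s]=-\frac r2\delta_{r+s,0}$. The Fock module $\cF_a=\mathbb C[J_{-1},J_{-2},\dots]|a\ra$ has $J_0=-a$, and eq.~\eqref{tj} makes it a Virasoro module of highest weight $\Delta_a$. We identify all $\cF_a$ with the same space of polynomials. Derivatives with respect to $a$ are taken with the polynomial held fixed.

By the Kac determinant formula, the Verma module $\cV_a$ of weight $\Delta_a$ is irreducible unless $Q-2a=\pm(rb+sb^{-1})$ with integers $r,s\geq1$. If it is irreducible, the natural map $\cV_a\to\cF_a$ is injective, and therefore bijective at each level.

On $\cF_a$, the field $J$ has the primitive
\begin{equation}
\phi(x)=-a\log x+\phi_-(x)+\phi_+(x)\ ,\qquad \phi_\mp(x)=\pm\sum_{r\geq1}\frac{x^{\pm r}}{r}J_{\mp r}\ .
\end{equation}
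The exponential $E_\e(x)=x^{-2\e a}e^{2\e\phi_-(x)}e^{2\e\phi_+(x)}$ is a primary field of dimension $\Delta_\e$ from $\cF_a$ to $\cF_{a+\e}$. The general chiral vertex operator from $\cV_a$ to $\cV_{a'}$ is defined, through its matrix elements, by
\begin{equation}
[L_r,V_\al(z)]=z^r\big(z\p_z+(r+1)\Delta_\al\big)V_\al(z)\ ,\qquad \la a'|V_\al(z)|a\ra=z^{\Delta_{a'}-\Delta_\al-\Delta_a}\ .
\label{cvo}
\end{equation}

We use the notations $\al_{12}^3=\al_1+\al_2-\al_3$ and $\al_{123}=\al_1+\al_2+\al_3$, and work in one of two regimes. In the \emph{perturbative regime}, $\al_i=Q\eta_i$ and all quantities are formal Laurent series in $Q^{-1}$, or equivalently in $b$. Limits and integrals are then taken order by order. We call the ordered triple $(\al_1,\al_2,\al_3)$ admissible if
\begin{equation}
\Re\eta_2<\tfrac12\ ,\qquad 2\eta_1,\ \eta_{13}^2,\ \eta_{23}^1\notin\mathbb Z\ .
\label{admp}
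\end{equation}
In the \emph{exact regime}, $b\in(0,1)$ is a number, and we call the triple admissible if
\begin{equation}
\al_2,\al_3\in(-\infty,\tfrac Q2)\ ,\qquad \max\big(|\al_2-\al_3|,\ b-\al_2-\al_3\big)<\Re\al_1<Q\ .
\label{adme}
\end{equation}
In both cases $\cV_{\al_1}$ is irreducible, so that $\cV_{\al_1}\simeq\cF_{\al_1}$.

\subsection{Solution of the three-point Ward identities}\label{secward}

Let $\hat W_m(I)$ be the normalized correlation function of $m$ fields $J$ at the points $I=(x_1,\dots,x_m)$. Let $W_m$ be its connected part, with the pole $-\frac12(x_1-x_2)^{-2}$ removed from $W_2$. For $(z_1,z_2,z_3)=(0,1,\infty)$, the Ward identities of \cite{cer} are
\begin{multline}
Q\p_x\hat W_{m+1}(I,x)-\lim_{x'\to x}\Big(\hat W_{m+2}(I,x,x')+\frac{\hat W_m(I)}{2(x-x')^2}\Big)\\
=\Big(t(x)+\sum_j\p_{x_j}\frac{\varphi(x_j)}{(x-x_j)\varphi(x)}\Big)\hat W_m(I)+\sum_j\frac{Q\,\hat W_{m-1}(I\setminus x_j)}{(x-x_j)^3}\ ,
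\label{ward}
\end{multline}
where $\varphi(x)=x(x-1)$ and $t(x)=\frac{\Delta_1}{x^2}+\frac{\Delta_2}{(x-1)^2}+\frac{\Delta_3-\Delta_1-\Delta_2}{x(x-1)}$. The sheet $[1]$ is specified by requiring that
\begin{equation}
w_1(x)=W_1(x)+\frac{\al_1}{x}+\frac{\al_2}{x-1}\ ,\qquad w_{m}=W_m\quad(m\geq2)
\end{equation}
be symmetric power series at the origin. We now show that there is exactly one such solution.

Any family of such series is encoded in a formal series $\cG(t_1,t_2,\dots)$ with $\cG(0)=0$, and in a linear form $\ell$ on $\cF_{\al_1}$, by
\begin{equation}
w_m(I)=\prod_{j=1}^m\Big(\sum_{r\geq1}x_j^{r-1}\p_r\Big)\cG\,\Big|_{t=0}\ ,\qquad
\ell\big(|t\ra\big)=e^{\al_2\sum_rt_r+\cG(t)}\ ,
\label{gen}
\end{equation}
where $\p_r=\p/\p t_r$ and $|t\ra=e^{\sum_rt_rJ_{-r}}|\al_1\ra$. By Wick's theorem, $\hat W_m=\ell(v)$ with $v=J(x_1)\cdots J(x_m)|\al_1\ra$, and the left-hand side of eq.~\eqref{ward} is $\ell(T(x)v)$. We move the modes $L_{r\geq0}$ to the right, using
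\begin{equation}
\Big[\sum_{r\geq0}\frac{L_r}{x^{r+2}},J(y)\Big]=\frac{Q}{(x-y)^3}+\p_y\Big(\frac1{x-y}-\frac1x\Big)J(y)\ .
\label{lj}
\end{equation}
Since $\frac{\varphi(y)}{(x-y)\varphi(x)}=\frac1{x-y}-\frac1x+\frac{y}{x(1-x)}$ and $L_0v=(\Delta_1+\sum_j\p_{x_j}x_j)v$, what remains of eq.~\eqref{ward} is
\begin{equation}
\sum_{r\geq1}x^{r-2}\ell(L_{-r}v)=\frac{\Delta_2\,\ell(v)}{(1-x)^2}+\frac{\ell\big((L_0+\Delta_2-\Delta_3)v\big)}{x(1-x)}\ .
\end{equation}
The Ward identities are thus equivalent to
\begin{equation}
\ell(L_{-r}v)=\ell\big((L_0+r\Delta_2-\Delta_3)v\big)\qquad\text{for all }r\geq1,\ v\in\cF_{\al_1}\ .
\label{inv}
\end{equation}
As $\cF_{\al_1}$ is a Verma module, the unique normalized solution is $\ell(v)=\la\al_3|V_{\al_2}(1)|v\ra$.

On $|t\ra$, the modes $J_{-r}$ and $J_r$ act as $\p_r$ and $-\frac r2t_r$. So eq.~\eqref{inv} can also be written as
\begin{multline}
\Big[\big(2\al_1+(r-1)Q\big)\p_r+\sum_{j\geq1}jt_j(\p_{j+r}-\p_j)\\
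-\sum_{j=1}^{r-1}(\p_j\p_{r-j}+2\al_2\p_j)+\al_{12}^3(\al_{123}-Q)\Big]e^{\cG}=0\ .
\label{vir}
\end{multline}

Our main task is to compute the period
\begin{equation}
\Pi(\al_1,\al_2,\al_3)=\int_0^1W_1^{[1]}\,dx=\int_0^1w_1(x)\,dx\ .
\end{equation}
We will prove in both regimes that it converges for admissible triples, and that
\begin{equation}
2\Pi=\cD\log Y\ ,\qquad \cD=\p_{\al_2}-\p_{\al_1}\ ,\qquad
Y(\al_1,\al_2,\al_3)=\frac{\Gamma_b(\al_{13}^2)\,\Gamma_b(Q-\al_{23}^1)}{\Gamma_b(2\al_1)\,\Gamma_b(Q-2\al_2)}\ ,
\label{period}
\end{equation}
where $\Gamma_b$ is the double Gamma function of Appendix \ref{appsf}.

\subsection{A Seiberg-Witten equation for vertex operators}

Call a function $f(u)$ \emph{tame} if it has a limit as $u\to1^-$, and if $((1-u)\p_u)^jf\to0$ for all $j\geq1$. Let $(a,\al,a')$ be an admissible triple, and suppose that the corresponding function $\int_0^uw_1$ is tame. (This is proved in Sections \ref{secexp} and \ref{secexact}, without using the present subsection.) We claim that all matrix elements of the vertex operator from $\cF_a$ to $\cV_{a'}$ obey
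\begin{equation}
2\lim_{x\to z}V_\al(z)\big[\phi(x)+\al\log(z-x)\big]=\big(\p_\al-\p_a+2\Pi(a,\al,a')\big)V_\al(z)\ .
\label{op}
\end{equation}
This is a precise version of the formal relation $\p_\al V_\al=2V_\al\int^zJ$ of \cite{er}.

To prove it, we work modulo $\e^2$. Let $E_\e$ map $\cF_{a-\e}$ to $\cF_a$, set $u=x/z$, and define
\begin{equation}
O(z,u)=(z-x)^{2\al\e}V_\al(z)E_\e(x)=V_\al(z)\big(1+2\e[\phi(x)+\al\log(z-x)]\big)\ .
\end{equation}
Its matrix element between primary states is $z^{\Delta_{a'}-\Delta_{\al+\e}-\Delta_{a-\e}}u^{-2\e a}(1+2\e\int_0^uw_1)$, which is tame. Since $V_\al$ and $E_\e$ are primary, we have
\begin{align}
[L_r,O]&=z^r\big(z\p_z+(u^r-1)u\p_u+P_r(u)\big)O\ ,\label{lo}\\
P_r(u)&=(r+1)(\Delta_\al+\Delta_\e u^r)-2\al\e\,\frac{1-u^{r+1}}{1-u}\ .
\end{align}
Here $P_r$ is a Laurent polynomial, and $P_r(1)=(r+1)\Delta_{\al+\e}$. The module $\cF_{a-\e}$ is still a Verma module. So every matrix element of $O$ is obtained from the primary one by applying a polynomial in the differential operators \eqref{lo}. These operators preserve tameness, because $(u^r-1)u\p_u$ is a Laurent polynomial times $(1-u)\p_u$, and this term drops out as $u\to1$. Therefore $O(z,1)$ exists and obeys the commutation relations \eqref{cvo} of $V_{\al+\e}(z)$. Comparing the primary matrix elements gives $O(z,1)=(1+2\e\Pi)V_{\al+\e}(z)$ on $\cF_{a-\e}$. The term of order $\e$ is eq.~\eqref{op}.

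We also need the mirror image of this equation. The modules $\cF_a$ and $\cF_{Q-a}$ are dual under the $a$-independent pairing such that $J_r^t=-J_{-r}-Q\delta_{r,0}$. For this pairing,
\begin{equation}
L_r^t=L_{-r}\ ,\qquad \phi(x)^t=\phi(1/x)-Q\log x\ ,\qquad V_\al(z)^t=z^{-2\Delta_\al}V_\al(1/z)\ .
\end{equation}
We transpose eq.~\eqref{op}, using $\log(x-z)=\log(\frac1z-\frac1x)+\log xz$ and $\p_\al z^{-2\Delta_\al}=2(2\al-Q)z^{-2\Delta_\al}\log z$. If $(Q-a,\al,a')$ is admissible, we find for the vertex operator from $\cV_{a'}$ to $\cF_a$
\begin{equation}
2\lim_{x\to z}\big[\phi(x)+\al\log(x-z)\big]V_\al(z)=\big(\p_\al+\p_a+2\Pi(Q-a,\al,a')\big)V_\al(z)\ .
\label{opt}
\end{equation}

\section{Perturbative calculation of the three-point function}\label{secpert}

\subsection{Expansion of the Ward identities}\label{secexp}

We first show that $w_m=\sum_{g\geq0}Q^{2-m-2g}w_m^{(g)}$, which is an assumption in \cite{cer}. Set $t_r=Q\tau_r$ and give $\tau_r$ the weight $r$. The statement is that $Q^{-2}\cG$, as a series in $\tau$, has coefficients in $\mathbb C[[Q^{-2}]]$. Let $P$ be its part of weight $L$. By eq.~\eqref{vir}, the expressions
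\begin{equation}
\Big[(2\eta_1+r-1)\p_{\tau_r}+\sum_jj\tau_j\p_{\tau_{j+r}}-Q^{-2}\sum_{j=1}^{r-1}\p_{\tau_j}\p_{\tau_{r-j}}\Big]P\ ,\qquad 1\leq r\leq L\ ,
\end{equation}
are $Q$-independent differential polynomials in the parts of lower weight. At $Q^{-2}=0$ this linear system for $P$ is injective, as is seen by considering the terms of lowest degree in $P$. So it has a left inverse over $\mathbb C[[Q^{-2}]]$, and the statement follows by induction on $L$.

At leading order, the solution is \cite{cer}
\begin{equation}
W_1^{(0)}=-\frac{\Psi'}{\Psi}\ ,\qquad \Psi=x^{\eta_1}(1-x)^{\eta_2}f(x)\ ,\qquad f(x)={}_2F_1(\eta_{12}^3,\eta_{123}-1;2\eta_1;x)\ ,
\end{equation}
so that $w_1^{(0)}=-f'/f$. By eq.~\eqref{admp} and Gauss's summation formula, $f(1)$ is finite and nonzero. For $(g,m)\neq(0,0)$, the connected form of eq.~\eqref{ward} gives \cite{cer}
\begin{multline}
\Psi^{-2}\p_x\big(\Psi^2w_{m+1}^{(g)}(I,x)\big)=\sideset{}{'}\sum_{K\subset I,\ h}w^{(h)}_{|K|+1}(K,x)\,w^{(g-h)}_{m-|K|+1}(I\setminus K,x)+w_{m+2}^{(g-1)}(I,x,x)\\
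+\sum_j\p_{x_j}\frac{\varphi(x_j)w_m^{(g)}(I)-\varphi(x)w_m^{(g)}(I\setminus x_j,x)}{(x-x_j)\varphi(x)}\ ,
\label{rec}
\end{multline}
where the prime omits the terms that contain $w_1^{(0)}$. In the last sum we could replace $W_1^{(0)}$ with $w_1^{(0)}$, because $\varphi\cdot(W_1^{(0)}-w_1^{(0)})$ is an affine function.

We integrate along a simple arc from $0$ to $1$ in the unit disc, which is real near its ends and avoids the zeros of $f$. Logarithms are continued along this arc. Fix $0<\kappa<\min(1,1-2\Re\eta_2)$. In Appendix \ref{appest} we prove that $w_m^{(g)}$ is holomorphic near the arc, and that
\begin{equation}
\big|w_m^{(g)}(x_1,\dots,x_m)\big|\leq C_{g,m}\,\frac{\min_j|1-x_j|^\kappa}{\prod_j|1-x_j|}\ .
\label{est}
\end{equation}
This holds in a neighbourhood of the arc which is a sector near $1$, locally uniformly in the $\eta_i$. The bound is at most $C_{g,m}\prod_j|1-x_j|^{\kappa/m-1}$. So all multiple integrals of $w_m^{(g)}$ converge absolutely, and can be differentiated with respect to the $\eta_i$. By Cauchy's inequalities, $\int_0^uw_1^{(g)}$ is tame.

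\subsection{Calculation of the period}

We take the matrix element of eq.~\eqref{op} at $z=1$ between $\la\al_3|$ and $|t\ra$. The term $\sum_rt_r$ appears on both sides and cancels, leaving $\cD\cG+2\Pi=2\lim_{x\to1}\sum_r\frac{x^r}{r}\p_r\cG$. By eq.~\eqref{gen}, this means that
\begin{equation}
\cD w_m(I)=2\int_0^1w_{m+1}(I,x)\,dx\qquad(m\geq1)\ .
\label{hsw}
\end{equation}
This is first an identity of Taylor series in $I$, and it extends along the arc because both sides are holomorphic. We have recovered the higher Seiberg-Witten equations of \cite{cer}. Thanks to eq.~\eqref{est} we may iterate them up to the endpoint, and we obtain
\begin{equation}
\int_0^1\!\cdots\!\int_0^1w_m=(\cD/2)^{m-1}\,\Pi\ .
\label{iter}
\end{equation}

One combination of these integrals can be computed independently. The field $E_{-b/2}$ has a vanishing null vector at level two. So the function
\begin{equation}
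\la\al_3|V_{\al_2}(1)E_{-b/2}(x)|\al_1+\tfrac b2\ra=x^{b\al_1+b^2/2}(1-x)^{b\al_2}\exp\cG\big(t_r=-\tfrac br x^r\big)
\end{equation}
obeys the hypergeometric BPZ equation \cite{bpz,tes95}. Its exponent at $x=0$ identifies the solution, and we have
\begin{equation}
\sum_{m\geq1}\frac{(-b)^m}{m!}\int_0^x\!\cdots\!\int_0^xw_m=\log{}_2F_1\big(b\al_{12}^3,\ b(\al_{123}-Q);\ 2b\al_1;\ x\big)\ .
\label{bpz}
\end{equation}
The $m$-th term is $O(b^{2m-2})$, so finitely many terms contribute at each order.

We now let $x\to1$. On the left we use eqs.~\eqref{est} and \eqref{iter}. On the right, the parameters are affine in $b^2$. Since $\Re(1-2\eta_2)>0$, the hypergeometric series converges uniformly for $|x|\leq1$ and small $b^2$. So the limit commutes with the expansion in $b^2$, and Gauss's formula gives
\begin{equation}
\frac{e^{-b\cD/2}-1}{\cD}\;2\Pi=\log\frac{\Gamma(2b\al_1)\,\Gamma\big(b(Q-2\al_2)\big)}{\Gamma(b\al_{13}^2)\,\Gamma\big(b(Q-\al_{23}^1)\big)}\ .
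\label{shift}
\end{equation}
As $\cD=Q^{-1}(\p_{\eta_2}-\p_{\eta_1})$, the operator on the left is $-\frac b2(1+O(b^2))$. It is invertible on formal series, so eq.~\eqref{shift} determines $\Pi$ with no integration constant.

The operator $e^{-b\cD/2}$ increases each of the four arguments of $\Gamma_b$ in $Y$ by $b$. By the shift relation \eqref{gshift}, the right-hand side of eq.~\eqref{shift} is therefore $(e^{-b\cD/2}-1)\log Y$. (The powers of $b$ cancel, because the arguments in the numerator and denominator have the same sum.) This proves eq.~\eqref{period} to all orders. Explicitly, with $\psi_b=\Gamma_b'/\Gamma_b$ understood as the series \eqref{psib},
\begin{equation}
\Pi(\al_1,\al_2,\al_3)=\psi_b(2\al_1)+\psi_b(Q-2\al_2)-\psi_b(\al_{13}^2)-\psi_b(Q-\al_{23}^1)\ .
\label{pipsi}
\end{equation}

\subsection{Calculation of all the $F^{(g)}$}\label{secall}

The sheet $[2]$ is obtained from the sheet $[1]$ by $x\to1-x$ and $\al_1\leftrightarrow\al_2$, so its period is $-\Pi(\al_2,\al_1,\al_3)$. In terms of $v(x)=\Upsilon'(x)/\Upsilon(x)=\psi_b(Q-x)-\psi_b(x)$, the sum of the two periods is
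\begin{equation}
\int_0^1\big(W_1^{[1]}+W_1^{[2]}\big)dx=v(2\al_2)-v(2\al_1)+v(\al_{13}^2)-v(\al_{23}^1)=\tfrac12\,\cD\log C_{\rm DOZZ}\ .
\label{main}
\end{equation}

For general positions, let $u(x)=\frac{(x-z_1)z_{23}}{(x-z_3)z_{21}}$. By global conformal symmetry \cite{cer}, $W_1dx$ is the pull-back of our one-form by $u$, plus $\frac Q2d\log u'$. With the regularization \eqref{reg}, this adds to eq.~\eqref{main} the term
\begin{equation}
(Q-2\al_2)\log u'(z_2)-(Q-2\al_1)\log u'(z_1)=\cD\Big[\Delta_1\log\frac{z_{23}}{z_{21}z_{13}}+\Delta_2\log\frac{z_{13}}{z_{21}z_{23}}\Big]\ .
\end{equation}
This is the contribution of the last term of eq.~\eqref{fdozz}, up to the conventional phases of the $z_{ij}$. Permuting the indices, we have proved that the function \eqref{fdozz} solves eq.~\eqref{sw}. These equations determine the dependence on the momenta up to a function of $\al_{123}$. As in \cite{cer}, reflection symmetry forces that function to be affine, which is the usual freedom of normalization.

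In particular, writing $v(Q\eta)=\sum_gQ^{1-2g}v_g(\eta)$, we have for every $g$
\begin{equation}
(\p_{\eta_2}-\p_{\eta_1})F^{(g)}=v_g(2\eta_2)-v_g(2\eta_1)+v_g(\eta_{13}^2)-v_g(\eta_{23}^1)\ .
\end{equation}
The $v_g$ are generated by eq.~\eqref{vser}. With $\sigma=\eta-\frac12$, the first ones are
\begin{equation}
v_0=\log\frac{\Gamma(\eta)}{\Gamma(1-\eta)}\ ,\qquad v_1=-v_0+\sigma v_0'\ ,\qquad v_2=v_1+\Big(\frac{\sigma^2}{2}-\frac1{24}\Big)v_0''\ .
\end{equation}
The cases $g=0,1$ are the results of \cite{cer}.

\section{Non-perturbative calculation of the three-point function}\label{secexact}

We now prove eq.~\eqref{period} in the exact regime. So far $w_1$ is only a formal series in $x$. To sum it, we use Gaussian multiplicative chaos, see \cite{rv} for a review.

Let $X$ be the centred Gaussian field on $[0,1]$ with covariance $-2\log|y-y'|$. For $0<b<1$, the Wick-ordered exponential ${:}e^{bX(y)}{:}\,dy$ is a random measure without atoms. We define
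\begin{equation}
\mu_t(dy)=e^{U(y)}\,{:}e^{bX(y)}{:}\,dy\ ,\qquad U(y)=-2b\al_3\log y-2b\al_2\log(1-y)+b\sum_rt_ry^r\ ,
\end{equation}
where the $t_r$ are real and finitely many are nonzero. Let $|\mu_t|$ be the total mass, let $\nu_t=\mu_t/|\mu_t|$, and let
\begin{equation}
\cZ(t)=\E\,|\mu_t|^N\ ,\qquad N=b^{-1}(Q-\al_{123})\in\mathbb C\ .
\end{equation}
We omit $t$ when it is zero, and write $\nu(f)=\int f\,d\nu$. In our notations, Theorem 1.1 of Remy and Zhu \cite{rz} states the following. If $\al_2,\al_3<\frac Q2$ and $b\Re N<\min(b^{-1},Q-2\al_2,Q-2\al_3)$, then the moment $\cZ$ is finite, and
\begin{equation}
\cZ=c_b(N)\,\frac{\Gamma_b(\al_{12}^3)}{\Gamma_b(Q-2\al_3)}\,Y(\al_1,\al_2,\al_3)\ ,
\label{rz}
\end{equation}
where $c_b(N)\neq0$ depends only on $b$ and $N$. These assumptions follow from eq.~\eqref{adme}, which also ensures $\cZ\neq0$.

\subsection{Exact solution of the Ward identities}

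In Appendix \ref{apploop} we prove that, for any polynomial $\xi$ that vanishes at $0$ and $1$,
\begin{equation}
\E\Big[|\mu_t|^N\Big(\nu_t(\xi'+\xi U')-(N-1)b^2\iint\frac{\xi(y)-\xi(y')}{y-y'}\,\nu_t(dy)\nu_t(dy')\Big)\Big]=0\ .
\label{loop}
\end{equation}
Let $\pi_j=b^{-1}\p_j$ for $j\geq1$, and $\pi_0=N$. Differentiating under the expectation gives
\begin{equation}
\pi_j\cZ(t)=N\E\big[|\mu_t|^N\nu_t(y^j)\big]\ ,\quad (\pi_i\pi_j-\pi_{i+j})\cZ(t)=N(N-1)\E\big[|\mu_t|^N\nu_t(y^i)\nu_t(y^j)\big]\ .
\end{equation}
So eq.~\eqref{loop} with $\xi=y^{r+1}-y$, multiplied by $N$, states that $\cZ(t)$ is annihilated by
\begin{multline}
bQ\big((r+1)\pi_r-N\big)-2b\al_3(\pi_r-N)-2b\al_2\sum_{j=1}^r\pi_j\\
-b^2\sum_{j=0}^r\pi_j\pi_{r-j}+b^2N^2+\sum_jjt_j(\p_{j+r}-\p_j)\ .
\end{multline}
Outside the last sum, the coefficient of $\p_r$ is $(r+1)Q-2\al_2-2\al_3-2bN=2\al_1+(r-1)Q$. The constant term is $bN(bN+2\al_3-Q)=\al_{12}^3(\al_{123}-Q)$. This is therefore the operator of eq.~\eqref{vir}. By uniqueness, $e^{\cG}$ is the Taylor series of $\cZ(t)/\cZ$, and
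\begin{equation}
w_1(x)=\frac{bN}{\cZ}\,\E\Big[|\mu|^N\,\nu\Big(\frac{y}{1-xy}\Big)\Big]\ .
\label{wexact}
\end{equation}
So the series $w_1$ converges in the unit disc, and extends holomorphically to $\mathbb C\setminus[1,\infty)$.

\subsection{Calculation of the period}

By Jensen's inequality, for small $\delta>0$,
\begin{equation}
\exp\Big(2b\delta\,\nu\big(|\log(1-y)|\big)\Big)\leq\frac{|\mu|_{\al_2\to\al_2+\delta}}{|\mu|}\ .
\label{jensen}
\end{equation}
The right-hand side has a finite moment of some positive order. So $\nu(|\log(1-y)|)$ has moments of all orders, locally uniformly in the momenta. The conditions \eqref{adme} are open, so H\"older's inequality shows that its product with $|\mu|^N$ is integrable. We may then use dominated convergence and differentiate under the expectation. Since $\cD N=0$, we find
\begin{equation}
2\Pi=-\frac{2bN}{\cZ}\,\E\Big[|\mu|^N\nu\big(\log(1-y)\big)\Big]=\cD\log\cZ=\cD\log Y\ .
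\end{equation}
In the last step we used eq.~\eqref{rz}, whose prefactors are annihilated by $\cD$. Moreover, $(1-u)^j\p_u^j\int_0^uw_1$ is a constant times $\E\big[|\mu|^N\nu\big((\frac{y(1-u)}{1-uy})^j\big)\big]$. This tends to zero by dominated convergence, which proves tameness.

So eq.~\eqref{period} holds exactly. The assumptions of our second result say that all orderings of the triple are admissible, and that result now follows as in Section \ref{secall}. The two derivations of eq.~\eqref{period} are independent, and each is a check of the other.

\section{Conformal blocks}\label{secblocks}

\subsection{The two sheets of an internal channel}

With $z_1=0$ and $z_n=\infty$, the block in the comb channel is
\begin{equation}
\cB=\la\al_n|V_{\al_{n-1}}(z_{n-1})\cdots V_{\al_2}(z_2)|\al_1\ra\ .
\end{equation}
The operator at $z_k$ maps $\cV_{a_{k-1}}$ to $\cV_{a_k}$, where $a_1=\al_1$ and $a_{n-1}=\al_n$, and the internal modules are irreducible. Up to a prefactor, $\cB$ is a power series in the moduli $q_k=z_k/z_{k+1}$.

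Fix $2\leq k\leq n-2$, and write $a^+=a_k$ and $a^-=Q-a_k$. The module $\cV_{a_k}$ is isomorphic to both $\cF_{a^+}$ and $\cF_{a^-}$. For a polynomial $\cO$ in the modes of $J$ acting on $\cF_{a^\pm}$, we define
\begin{equation}
\lambda^\pm(\cO)=\la\al_n|\cdots V_{\al_{k+1}}(z_{k+1})\,\cO\,V_{\al_k}(z_k)\cdots|\al_1\ra\ ,\qquad \hat W_m^\pm=\frac{\lambda^\pm\big(J(x_1)\cdots J(x_m)\big)}{\cB}\ .
\end{equation}
These are Laurent series in the annulus $|z_k|<|x|<|z_{k+1}|$, and the periods around the annulus are
\begin{equation}
a^\pm=-\frac1{2\pi i}\oint W_1^\pm\,dx\ .
\label{aper}
\end{equation}
With $\mathcal L_r^{i}=z_i^r(z_i\p_{z_i}+(r+1)\Delta_i)$, eq.~\eqref{cvo} gives for $\lambda=\lambda^\pm$
\begin{equation}
\lambda(L_{-r}\cO)=-\sum_{k<i<n}\mathcal L_{-r}^i\lambda(\cO)\ ,\qquad
\lambda(\cO L_s)=\Big(\delta_{s,0}\Delta_1+\sum_{1<i\leq k}\mathcal L_s^i\Big)\lambda(\cO)\ ,
\label{wardn}
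\end{equation}
where $r\geq1$ and $s\geq0$. By eq.~\eqref{lj}, these are the Laurent coefficients in $x$ of the $n$-point Ward identities of \cite{cer}, with the quantum accessory parameters $\p_{z_i}\log\cB$.

Conversely, the Ward identities and the period \eqref{aper} determine the solution. Rescale $z_i\to\tau z_i$ for $i\leq k$. For monomials $f$ in the $J_{r<0}$ and $g$ in the $J_{r>0}$, with $g$ of level $|g|$, we have expansions
\begin{equation}
\lambda(fg)=\tau^{\Delta_{a_k}-\sum_{i\leq k}\Delta_i+|g|}\sum_{d\geq0}\tau^d\lambda_d(f,g)\ .
\end{equation}
Consider any solution of this form. When we normal-order $L_{-r}f$, we obtain the action of $L_{-r}$ on $f\in\cF_{a^\pm}$, plus terms with an extra $J_{j>0}$, which only involve $\lambda_{d-j}$. As $\cF_{a^\pm}$ is a Verma module, the first identity \eqref{wardn} reduces $\lambda_d(f,g)$ to $\lambda_d(1,g)$ and lower orders. The second identity similarly reduces $\lambda_d(1,g)$ to $\lambda_d(1,1)$. Finally, its case $s=0$ gives
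\begin{equation}
d\,\lambda_d(1,1)=-2\sum_{j=1}^d\lambda_{d-j}(J_{-j},J_j)\ .
\end{equation}
So everything, including the accessory parameters, is determined by the leading coefficient $\lambda_0(1,1)$, which is a product of two smaller blocks.

\subsection{Seiberg-Witten equations}

We assume that the four triples $(a^\pm,\al_{k+1},a_{k+1})$ and $(a^\pm,\al_k,a_{k-1})$ are admissible. In the perturbative regime, where all momenta are proportional to $Q$, this is true for generic values with $\Re\eta_k,\Re\eta_{k+1}<\frac12$. In the exact regime, it is true for example if all momenta lie in $(\frac Q4,\frac Q2)$.

A primitive of $W_1^\pm$ is $\lambda^\pm(\phi(x))/\cB$. At fixed $x/z_{k+1}$, each of its coefficients in the moduli is a finite combination of matrix elements of $V_{\al_{k+1}}(z_{k+1})\phi(x)$. At fixed $z_k/x$, the same holds with $\phi(x)V_{\al_k}(z_k)$. We take the two limits in eq.~\eqref{reg} coefficient by coefficient, so that they are given by eqs.~\eqref{op} and \eqref{opt}.

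The sum over intermediate states can be done in a basis of polynomials that does not depend on $a_k$. The derivatives of the two vertex operators then combine by the Leibniz rule. Using eq.~\eqref{period}, we obtain
\begin{equation}
2\int_{z_k}^{z_{k+1}}W_1^\pm\,dx=\cD^\pm\log\Big[Y(a^\pm,\al_{k+1},a_{k+1})\,Y(a^\mp,\al_k,a_{k-1})\,\cB\Big]\ ,
\label{half}
\end{equation}
where $\cD^\pm=\p_{\al_{k+1}}-\p_{\al_k}\mp\p_{a_k}$.

It remains to find a single free energy for all $k$ and both signs. Let $p_k=a_k-\frac Q2$, and
\begin{equation}
\cN=\prod_{k=2}^{n-1}\frac{\prod_{s,s'=\pm1}\Gamma_b(Q-\al_k+sp_{k-1}+s'p_k)}{\Gamma_b(Q-2\al_k)}\ \prod_{k=2}^{n-2}\frac1{\Gamma_b(Q+2p_k)\Gamma_b(Q-2p_k)}\ .
\label{norm}
\end{equation}
Each factor of the two functions $Y$ in eq.~\eqref{half} is a factor of $\cN$. The other factors of $\cN$ depend on $(\al_k,\al_{k+1},p_k)$ only through $\al_{k+1}\pm p_k$ or $\al_k\mp p_k$, and are annihilated by $\cD^\pm$. Therefore
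\begin{equation}
2\int_{z_k}^{z_{k+1}}W_1^\pm\,dx=\cD^\pm F\ ,\qquad F=\log(\cN\cB)\ .
\end{equation}
(In the perturbative regime, the branches of $\log\Gamma$ are again fixed by the paths.) The difference and the sum of these two equations are eq.~\eqref{swn}. In particular, $\p_{a_k}F$ is the period on a closed cycle, which goes from $z_k$ to $z_{k+1}$ on the sheet $-$ and returns on the sheet $+$.

For $n=4$, we show in Appendix \ref{appconv} that all the series converge if
\begin{equation}
0<b<1\ ,\quad \al_i<\tfrac Q2\ ,\quad \al_1+\al_2>\tfrac Q2\ ,\quad \al_3+\al_4>\tfrac Q2\ ,\quad a_2\in\tfrac Q2+i\mathbb R\ ,\quad 0<|q_2|<1\ .
\label{four}
\end{equation}
Away from the zeros of $\cB$, eq.~\eqref{swn} is then an identity between functions. The bounds on the $\al_i$ are those of the bootstrap theorem of \cite{gkrv}, and $a_2$ runs over the whole spectrum.

\section{Conclusions}

\subsection{The results and their interpretation}

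The periods of the spin one field compute the three-point function and the comb conformal blocks. They also select the normalization $\cN$, whose dependence on the internal momenta is that of the one-loop factor of gauge theory \cite{agt}. For $b>0$, let us continue $\cN$ to momenta in $\frac Q2+i\mathbb R$, with $p_k=iP_k$. By eqs.~\eqref{gshift} and \eqref{dozz}, the product of the structure constants with $|\cB|^2$ is then
\begin{equation}
|e^F|^2\prod_{k=2}^{n-2}4\sinh(2\pi bP_k)\sinh(2\pi b^{-1}P_k)\ ,
\end{equation}
up to a factor that does not depend on the internal momenta. So the relation $Z_{\rm DOZZ}=|e^F|^2$ of \cite{cer} extends to the integrand of the $n$-point function, with an explicit measure.

\subsection{What remains open}

At finite central charge our proof uses a positive measure. This is the origin of the restrictions $c>25$ and \eqref{adme}, although both sides of the Ward identities make sense more generally. For $n\geq5$, and in the perturbative regime for $n\geq4$, we have not proved that the periods converge as series in the moduli. Our cycles end on primary fields, so a pair of pants with three internal legs would require a further argument. Finally, our proofs bypass the general geometry of non-commutative spectral curves, and say nothing on the symplectic invariance that is discussed in \cite{cer}.

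\appendix
\section{Useful technical results}

\subsection{Special functions}\label{appsf}

The double Gamma function $\Gamma_b=\Gamma_{1/b}$ has no zeros, is holomorphic for $\Re x>0$, and obeys
\begin{equation}
\frac{\Gamma_b(x+b)}{\Gamma_b(x)}=\frac{\sqrt{2\pi}\,b^{bx-\frac12}}{\Gamma(bx)}\ ,\qquad
\psi_b''(x)=-\int_0^\infty\frac{t^2e^{-xt}\,dt}{(1-e^{-bt})(1-e^{-t/b})}\ .
\label{gshift}
\end{equation}
With $\Upsilon(x)^{-1}=\Gamma_b(x)\Gamma_b(Q-x)$, and up to the exponential of an affine function of $\al_{123}$,
\begin{equation}
C_{\rm DOZZ}=\frac{\Upsilon(2\al_1)\Upsilon(2\al_2)\Upsilon(2\al_3)}{\Upsilon(\al_{123}-Q)\Upsilon(\al_{12}^3)\Upsilon(\al_{13}^2)\Upsilon(\al_{23}^1)}\ .
\label{dozz}
\end{equation}
Rescaling $t\to bt$ in eq.~\eqref{gshift} and expanding at fixed $s=bx$ gives
\begin{equation}
\psi_b(x)\sim-\frac1b\,\frac{b^2\p_s}{e^{b^2\p_s}-1}\log\Gamma(s)\ ,
\label{psib}
\end{equation}
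up to an affine function of $x$, which cancels in eqs.~\eqref{pipsi} and \eqref{main}. Eq.~\eqref{pipsi} with this series also follows directly from eq.~\eqref{shift}, since $-b\cD/2$ acts as $b^2\p_s$ on each of its four terms. It follows that
\begin{equation}
v(Q\eta)\sim\frac1b\,\frac{b^2\p_s/2}{\sinh(b^2\p_s/2)}\log\frac{\Gamma(s)}{\Gamma(1-s)}\ \bigg|_{s=\frac12+(1+b^2)(\eta-\frac12)}\ .
\label{vser}
\end{equation}

\subsection{Bounds on the perturbative correlation functions}\label{appest}

We prove eq.~\eqref{est} by induction on $2g+m$. Let $D$ be a thin, simply connected neighbourhood of the arc with its endpoint $1$ removed. We take $D$ to be a sector near $1$, and such that $f$ and $1/f$ are bounded on $D$. At each step we shrink $D$, so that the old domain contains a disc of radius $2\delta|1-x|$ around each point $x$ of the new one. By Cauchy's inequalities, a derivative then costs a factor $C/|1-x|$. All our functions are holomorphic in the $\eta_i$, and all constants $C$ are locally uniform in them.

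The hypergeometric exponents of $f$ at $1$ are $0$ and $1-2\eta_2$. So $f'=O(|1-x|^{\kappa-1})$, which is the bound for $w_1^{(0)}$.

For the inductive step, let $S$ be the right-hand side of eq.~\eqref{rec}. Write $\rho=|1-x|$ and $\rho_j=|1-x_j|$. The function $xS$ is holomorphic on $D^{m+1}$, and we claim that
\begin{equation}
|xS|\leq C\,\frac{\min(\rho,\rho_1,\dots,\rho_m)^\kappa}{\rho^2\prod_j\rho_j}\ .
\label{sbound}
\end{equation}
For the first two terms of $S$, this is immediate from the induction hypothesis. For the $j$-th term of the last sum, let
\begin{equation}
H(y)=\varphi(y)\,w_m^{(g)}(I\setminus x_j,y)\prod_{i\neq j}(1-x_i)\ ,\qquad \omega(s)=\min\big(s,(\rho_i)_{i\neq j}\big)^\kappa\ .
\end{equation}
The function $\omega$ is nondecreasing, $\omega(s)/s$ is decreasing, and $|H^{(l)}(y)|\leq C\omega(|1-y|)|1-y|^{-l}$ for $l=0,1,2$. We must show that
\begin{equation}
\Big|\p_{x_j}\frac{H(x_j)-H(x)}{x-x_j}\Big|\leq C\,\frac{\omega(\rho_-)}{\rho_-\rho_+}\ ,\qquad \rho_-=\min(\rho,\rho_j)\ ,\quad\rho_+=\max(\rho,\rho_j)\ .
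\end{equation}
If $|x-x_j|\leq\delta\rho_j$, then $\rho$ and $\rho_j$ are comparable, and we bound the left-hand side by the supremum of $|H''|$ on the segment $[x,x_j]$. Otherwise $|x-x_j|\geq\delta\rho_+/2$, and the left-hand side is at most
\begin{equation}
\frac{C}{\rho_+}\Big(\frac{\omega(\rho_j)}{\rho_j}+\frac{\omega(\rho_+)}{\rho_+}\Big)\leq\frac{2C}{\rho_+}\,\frac{\omega(\rho_-)}{\rho_-}\ .
\end{equation}
This proves eq.~\eqref{sbound}.

The unique power series solution of eq.~\eqref{rec} is $w_{m+1}^{(g)}=\Psi^{-2}(x)\int_0^x\Psi^2S$. Near $0$ the integrand is $x^{2\eta_1-1}$ times a holomorphic function, and we integrate term by term. Since $2\eta_1\notin\mathbb Z$, the result is holomorphic and obeys the required bound away from $x=1$.

Near $x=1$ we integrate radially. Let now $\omega(s)=\min(s,\rho_1,\dots,\rho_m)^\kappa$, so that $\omega(s)\leq(s/\rho)^\kappa\omega(\rho)$ for $s\geq\rho$. Since $\kappa<1-2\Re\eta_2$, we find
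\begin{equation}
\big|w_{m+1}^{(g)}(I,x)\big|\prod_j\rho_j\leq C\rho^{-2\Re\eta_2}\Big(\omega(1)+\int_\rho^1s^{2\Re\eta_2-2}\omega(s)\,ds\Big)\leq C'\,\frac{\omega(\rho)}{\rho}\ .
\end{equation}
This is eq.~\eqref{est} for $w_{m+1}^{(g)}$.

\subsection{The loop equation for multiplicative chaos}\label{apploop}

To prove eq.~\eqref{loop}, we first multiply $e^U$ by $\chi=\big(\frac{y(1-y)}{\varrho+y(1-y)}\big)^3$ with $\varrho>0$. Since $2b\al_2,2b\al_3<2$, this makes $e^U$ continuously differentiable on $[0,1]$.

The kernel $-2\log|y-y'|$ is positive definite on any interval of length less than $4$. So we may define $X$ on $[-1,2]$, and convolve it with a smooth even bump function of width $\delta$. On $[0,1]$, the resulting field $X_\delta$ has an even covariance $C_\delta(y-y')$. By scaling, $sC_\delta'(s)$ is uniformly bounded, and tends to $-2$ uniformly away from $s=0$. Let $\mu_\delta$ and $\nu_\delta$ be the corresponding measures. We start with
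\begin{equation}
0=\E\Big[|\mu_\delta|^{N-1}\int_0^1\p_y\Big(\xi\frac{d\mu_\delta}{dy}\Big)dy\Big]=\E\Big[|\mu_\delta|^N\nu_\delta\big(\xi'+\xi U'+b\xi X_\delta'\big)\Big]\ .
\end{equation}
By Gaussian integration by parts, $C_\delta'(0)=0$, and symmetrization, the last term is
\begin{equation}
\tfrac12(N-1)b^2\,\E\Big[|\mu_\delta|^N\iint\big(\xi(y)-\xi(y')\big)C_\delta'(y-y')\,\nu_\delta(dy)\nu_\delta(dy')\Big]\ .
\end{equation}
The kernel is uniformly bounded, and converges off the diagonal to $-2\frac{\xi(y)-\xi(y')}{y-y'}$.

We use three standard facts \cite{rv}: $\mu_\delta$ converges weakly in probability, the limit has no atoms, and $\E|\mu_\delta|^s$ is bounded uniformly in $\delta$ for each real $s<b^{-2}$. All our integrands are bounded by $C|\mu_\delta|^{\Re N}$ with $\Re N<b^{-2}$, so they are uniformly integrable. Letting $\delta\to0$ gives eq.~\eqref{loop} with the cutoff $\chi$.

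Finally we let $\varrho\to0$. The function $\xi\chi'/\chi$ is uniformly bounded and tends to zero on $(0,1)$, and the total mass increases to $|\mu_t|$. The integrands are dominated by a constant times the sum of the $\Re N$-th powers of the masses at $\varrho=1$ and $\varrho=0$. Dominated convergence gives eq.~\eqref{loop}.

\subsection{Convergence in the case $n=4$}\label{appconv}

We assume eq.~\eqref{four}, take $(z_2,z_3)=(q,1)$, and let $a=a^\pm$. The triples $(a,\al_3,\al_4)$ and $(Q-a,\al_2,\al_1)$ are admissible, with $\Re N<0$. For the first triple, consider the random variables
\begin{equation}
\Xi=\frac{|\mu|^N}{\cZ}\ ,\qquad \Xi_x=-bN\,\nu\big(\log(1-xy)\big)\,\Xi\ ,
\end{equation}
and let $\Xi',\Xi'_x$ be those of the second triple. The mass $|\mu|$ has all negative moments and some positive ones. Using eq.~\eqref{jensen} and its analogue at $y=0$, we obtain three properties in $L^2$: the variable $\Xi$ is continuously differentiable in the momenta, $\Xi_x$ is holomorphic in $x\notin[1,\infty)$, and $\Xi_x$ converges as $x\to1^-$.

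As in \cite{gkrv}, we separate the harmonic part of the field. We have
\begin{equation}
-2\log|y-y'|=\sum_{r\geq1}\frac2r(yy')^r+2\log\frac{1-yy'}{|y-y'|}\ ,
\end{equation}
and the last term is a positive multiple of the Dirichlet Green function of the disc. So $X$ is the sum of $\sum_r\sqrt{2/r}\,g_ry^r$, with independent standard Gaussians $g_r$, and of an independent field. Turning on $t$ amounts to shifting $g_r$ by $s_r=\sqrt{r/2}\,t_r$. By the Cameron-Martin formula, with $\mathcal S\Xi=\E[\Xi\,e^{\sum_r(s_rg_r-s_r^2/2)}]$,
\begin{equation}
e^{\cG}=\mathcal S\Xi\ ,\qquad \sum_r\frac{x^r}{r}\p_re^{\cG}=\mathcal S\Xi_x\ .
\end{equation}
Let $\mathcal H$ be the Hilbert space of series in which the monomials $\prod_rs_r^{k_r}$ are orthogonal, with square norms $\prod_rk_r!$. The map $\mathcal S$ sends Hermite polynomials to monomials, so it is a contraction from $L^2$ to $\mathcal H$.

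In the pairing of $\cF_a$ with $\cF_{Q-a}$, the monomials $\prod_rJ_{-r}^{k_r}$ are orthogonal, with squares $\prod_rk_r!(r/2)^{k_r}$. So the sum over intermediate states is the bilinear pairing $(\cdot,\cdot)$ of $\mathcal H$:
\begin{equation}
\cB=q^{\Delta_a-\Delta_1-\Delta_2}[\Xi,\Xi']_q\ ,\qquad
[\Xi,\Xi']_q=\Big(e^{\al_3\sum_rt_r}\mathcal S\Xi,\ \Lambda_q\,e^{\al_2\sum_rt_r}\mathcal S\Xi'\Big)\ ,
\end{equation}
where $\Lambda_q$ is the substitution $t_r\to q^rt_r$. In the same way, the primitive of $W_1^\pm$ is
\begin{equation}
-a\log x-\al_3\log(1-x)-\al_2\log\Big(1-\frac qx\Big)+\frac{[\Xi_x,\Xi']_q+[\Xi,\Xi'_{q/x}]_q}{[\Xi,\Xi']_q}\ .
\label{prim}
\end{equation}

For $0<\theta<1$, the operator $\Lambda_\theta e^{\al\sum_rt_r}=e^{l}\Lambda_\theta$, with $l=\al\sum_r\theta^rt_r\in\mathcal H$, is bounded on $\mathcal H$. Indeed, on polynomials of degree $d$, the norm of $\Lambda_\theta$ is at most $\theta^d$, and the norm of multiplication by $l^j$ is at most $\|l\|^j\sqrt{(d+j)!/d!}$. Since $\binom{d+j}{j}\leq\theta^{-d}(1-\theta)^{-j}$, the norm of our operator is at most
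\begin{equation}
\sum_{d,j\geq0}\theta^{d/2}\,\frac{\|l\|^j}{(1-\theta)^{j/2}\sqrt{j!}}<\infty\ .
\end{equation}
By the Cauchy-Schwarz inequality, the power series $[\cdot,\cdot]_q$ therefore converges absolutely for $|q|\leq\theta^2$, and is a bounded bilinear form on $L^2$. So the limits $x\to1$ and $x\to q$ in eq.~\eqref{prim}, and the derivatives with respect to the momenta, commute with the sum over powers of $q$. This proves eq.~\eqref{swn} as an identity of functions. It also shows that $W_1^\pm$ is holomorphic outside the two cuts $[0,q]$ and $[1,\infty)$.

\end{document}
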